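# Finite Conserved Charges in Higher Curvature Gravitational Theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** The solution phase space method gives the variation of a conserved charge on almost any closed surface. The finite charge is then found by integrating over a family of solutions. We carry out this integration in closed form for stationary axisymmetric solutions of any covariant Lagrangian of the metric, Abelian gauge fields and neutral scalars, in any dimension $d\geq3$ and with any number of derivatives. Only one solution and its Noether–Wald charge are needed. Temperature times entropy equals a local integral over an arbitrary axisymmetric surface, plus the Wald entropy per unit time of the rotation axis between that surface and the horizon. When there is no axis, the formula is entirely local. We deduce a Smarr formula with no volume integral and no potentials conjugate to couplings, an obstruction to inner horizons, and a formula for the entropy of extremal horizons. The examples include Lifshitz, charged BTZ, Boulware–Deser and Kerr–AdS black holes, and rotating black holes of scalar Gauss–Bonnet gravity.

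## 1 Introduction

Since the work of Komar [1], gravitational charges have been expressed as surface integrals of two kinds.

The first kind computes the *variation* of a charge. It is available for every covariant Lagrangian [2–4]. Hajian and Sheikh-Jabbari applied it to parametrized families of solutions [5]. In their solution phase space method (SPSM), mass, angular momenta, electric charges and entropy all belong to exact symmetries, and can be measured away from horizons and asymptotics. Ghodrati, Hajian and Setare worked out the method for $f(R)$ gravity with terms quadratic in the Ricci and Riemann tensors [6]. Since then, the charge form has been written for general functions of the Riemann tensor [7], the method has been applied up to quartic order in three dimensions [8], and its integrability condition has been studied geometrically [9]. Along this line one constructs a family, differentiates it, and integrates the result back.

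The second kind computes a *finite* number from one solution. Here the difficulty is that the Noether–Wald charge is not closed when the on-shell Lagrangian is nonzero. Generalized Komar charges and Smarr formulas therefore contain a volume integral, or a potential that must be found by solving a differential equation [10–13]. This is so even in scalar Gauss–Bonnet gravity [14]. Local expressions are known in special settings, such as the twist forms of Einstein gravity [15] and the radial first integrals of three-dimensional and planar black holes [16–18].

In this paper we join the two kinds for axisymmetric solutions of an arbitrary higher curvature theory. The main result, Theorem 1, gives the finite SPSM charges on any axisymmetric surface. It needs no family, perturbation, symplectic potential or volume integral. Its only term that is not an integral over the chosen surface lives on the rotation axis, and is given by Wald's entropy formula.

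Several parts of this picture have precedents. Fixed-point sets of Killing vectors contribute their area to the Einstein action [19] and to Smarr relations for Kaluza–Klein bubbles [20]. Donos and Gauntlett derived Smarr relations for periodic branes, and noted that a bubble adds such a term [21]. Tian completed the Gibbs–Duhem relation of static black holes with a term conjugate to the horizon curvature [22]. What we add is the identity for arbitrary Lagrangians and rotating solutions, including degenerate horizons, and its consequences for the mass, for inner horizons and for extremal entropy.

Section 2 reviews the SPSM. Section 3 derives the results, and Section 4 gives examples.

## 2 Solution phase space method

This section fixes conventions, which follow [6], and states the known results that we use.

**Theories.** We consider

$$
\mathcal L=\mathcal L\big(g_{\mu\nu},R_{\mu\nu\alpha\beta},F^a_{\mu\nu},\phi^I,\ \text{finitely many symmetrized covariant derivatives}\big),\tag{2.1}
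$$

where $\mathcal L$ is any smooth scalar function, $F^a=\mathrm dA^a$, and $\mathbf L=\star\mathcal L$. This contains the family of [6]. We write $\Phi$ for all the fields and $\delta\mathbf L=\mathbf E\,\delta\Phi+\mathrm d\mathbf\Theta$. A dot denotes contraction of a vector with a form.

**Exact symmetries.** A generator $\eta=\{\xi,\lambda^a\}$ is exact if $\xi$ preserves the metric and the scalars, and

$$
\mathrm d\psi^a_\eta=-\xi\cdot F^a,\qquad \psi_\eta^a\equiv\xi\cdot A^a+\lambda^a .\tag{2.2}
$$

Along a family of solutions, with parametric variations $\hat\delta\Phi$, its charge varies by

$$
\hat\delta H_\eta=\oint_\Sigma\boldsymbol k_\eta,\qquad \boldsymbol k_\eta=\hat\delta\mathbf Q_\eta-\xi\cdot\mathbf\Theta(\hat\delta\Phi,\Phi).\tag{2.3}
$$

The variation does not act on $\eta$. The result depends only on the homology class of the closed $(d-2)$-surface $\Sigma$.

**Noether–Wald charge.** For an exact symmetry of a solution,

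$$
\mathrm d\mathbf Q_\eta=-\xi\cdot\mathbf L .\tag{2.4}
$$

The form $\mathbf Q_\eta$ can be chosen dual to [3, 23]

$$
Q^{\mu\nu}_\eta=-2P^{\mu\nu\alpha\beta}\nabla_\alpha\xi_\beta+W^{\mu\nu\alpha}\xi_\alpha+D_a^{\mu\nu}\psi^a_\eta .\tag{2.5}
$$

Here $P$, $W$ and $D_a$ are local, covariant and gauge invariant tensors. The tensor $P$ is the variational derivative of $\mathcal L$ with respect to the Riemann tensor, treated as an independent field. For the Lagrangians of [6], $W^{\mu\nu\beta}=4\nabla_\alpha P^{\mu\nu\alpha\beta}$. On a surface of constant $(t,r)$, the orientation is such that $\oint\mathbf Q=\oint\sqrt{-g}\,Q^{tr}$.

**Entropy density.** Let $1,2$ label an orthonormal frame normal to a codimension-2 surface, which may be spacelike or timelike. Its Wald density is

$$
s=8\pi P^{12}{}_{12}.\tag{2.6}
$$

In Einstein gravity $s=1/4G$.

**The charges.** Let $m_i=\partial_{\varphi^i}$ be the rotations. Let a horizon have generator $\zeta_H=\partial_t+\Omega_H^im_i$, potentials $\Phi_H^a=\zeta_H\cdot A^a$ and temperature $T_H=\kappa_H/2\pi\neq0$. For the generators

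$$
\eta_{J_i}=\{-m_i,0\},\qquad \eta_{Q_a}=\{0,1^a\},\qquad \eta_H=T_H^{-1}\{\zeta_H,-\Phi_H^a\},
$$

the one-forms (2.3) are the variations of [3, 5, 23]

$$
J_i=-\oint_\Sigma\mathbf Q_{\{m_i,0\}},\qquad Q_a=\oint_\Sigma\mathbf Q_{\{0,1^a\}},\qquad S_H=\oint_{\Sigma_H}s\,\mathrm dA .\tag{2.7}
$$

Here $\Sigma$ is invariant under the rotations and $\Sigma_H$ is a cut of the horizon. Thus $J_i$ and $Q_a$ are already finite charges on any such surface. The entropy is known away from the horizon only through its variation.

## 3 Integrating the charges in higher curvature theories

The obstacle to integrating (2.3) is the term containing $\mathbf\Theta$. A second symmetry removes it. Since contractions anticommute,

$$
\xi\cdot\boldsymbol k_{\eta'}+\xi'\cdot\boldsymbol k_\eta=\hat\delta\boldsymbol\tau(\eta,\eta'),\qquad
\boldsymbol\tau(\eta,\eta')\equiv\xi\cdot\mathbf Q_{\eta'}+\xi'\cdot\mathbf Q_\eta .\tag{3.1}
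$$

We take $\xi'$ to be a rotation, and determine what $\boldsymbol\tau$ measures on the horizon and on the axis.

### 3.1 The finite charge

***Lemma.*** *For any two exact symmetries of a solution, $\mathrm d\boldsymbol\tau(\eta,\eta')=0$.*

*Proof.* By Cartan's formula and (2.4),

$$
\mathrm d(\xi\cdot\mathbf Q_{\eta'})=\mathscr L_\xi\mathbf Q_{\eta'}+\xi\cdot\xi'\cdot\mathbf L .
$$

The tensors $P$, $W$ and $D_a$ are invariant under $\xi$. Hence $\mathscr L_\xi\mathbf Q_{\eta'}$ is (2.5) evaluated on the vector $[\xi,\xi']$ and the functions $\xi\cdot\mathrm d\psi^a_{\eta'}=-\xi\cdot\xi'\cdot F^a$. Both terms on the right are therefore antisymmetric under $\eta\leftrightarrow\eta'$, and they cancel in the symmetric sum. ∎

**Assumptions.** From now on:

1. The fields, including smooth potentials $A^a$, are invariant under commuting vectors $\partial_t$ and $m_i$, where the $m_i$ have period $2\pi$. We single out $m=m_1$ and $\varphi=\varphi^1$.
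2. The axis $\mathcal A=\{m=0\}$ is either empty, or has codimension two and no conical singularity. The angle $\varphi$ is defined everywhere off the axis, is a polar angle near it, and obeys $m_i(\varphi)=\delta_{i1}$.
3. Surfaces $\Sigma$ and hypersurfaces $\mathcal V$ are compact, oriented, invariant under the $m_i$, and transverse to the axis.
4. Horizons are Killing horizons with constant $\kappa_H$ and $\Phi_H^a$. The surface gravity is defined by $\zeta_H\cdot\nabla\zeta_H=\kappa_H\zeta_H$ and may be positive, negative or zero. A cut is oriented as a surface of constant $(v,r)$ in ingoing coordinates, with $\zeta_H=\partial_v$ and $g_{vr}>0$.

No circularity, separability or asymptotic condition is assumed. Smoothness of $A^a$ excludes magnetic monopole charge.

**Definitions.** Write $\mathbf Q_m$ for $\mathbf Q_{\{m,0\}}$. For an exact symmetry $\eta$ whose vector commutes with $m$, define

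$$
K_\eta[\Sigma]=\oint_\Sigma\big(\mathbf Q_\eta+\mathrm d\varphi\wedge\xi\cdot\mathbf Q_m\big),\qquad
\mathcal S_\xi[\mathcal V]=\int_{\mathcal V\cap\mathcal A}s\;\xi\cdot\boldsymbol\epsilon_{\mathcal A}.\tag{3.2}
$$

In the second integral, $s$ is the Wald density (2.6) *of the axis* and $\boldsymbol\epsilon_{\mathcal A}$ is its volume form. Let $x^1+ix^2=\rho e^{i\varphi}$ be normal coordinates to the axis. We orient $\mathcal A$ and $\mathcal V\cap\mathcal A$ so that wedging with $\mathrm dx^1\wedge\mathrm dx^2$ gives the orientations of spacetime and of $\mathcal V$.

We abbreviate $K_t=K_{\{\partial_t,0\}}$ and $\mathcal S=\mathcal S_{\partial_t}$. On coordinate surfaces they read

$$
K_t=\oint_\Sigma\sqrt{-g}\,\big(Q^{tr}_{\{\partial_t,0\}}+Q_m^{r\varphi}\big),\qquad
\mathcal S=\int_{\mathcal V\cap\mathcal A}\sqrt{-g_{\mathcal A}}\;s .\tag{3.3}
$$

So $\mathcal S$ is the Wald entropy of the axis per unit time.

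***Theorem 1.*** *Consider a solution of any theory (2.1).*

*(a) If $\partial\mathcal V=\Sigma-\Sigma'$, then*

$$
K_\eta[\Sigma]+\mathcal S_\xi[\mathcal V]=K_\eta[\Sigma'].\tag{3.4}
$$

*(b) If $\Sigma'$ is a union of horizon cuts, then*

$$
\boxed{\;K_t[\Sigma]+\mathcal S[\mathcal V]=\sum_H\mathcal E_H,\qquad
\mathcal E_H\equiv T_HS_H+\Omega_H^iJ_i+\Omega_H^1J_1+\Phi_H^aQ_a,\;}\tag{3.5}
$$

*where $J_i$ and $Q_a$ in $\mathcal E_H$ are the charges of that horizon.*

*Proof of (a).* The $(d-1)$-form $\mathrm d\varphi\wedge\mathbf Q_\eta$ vanishes on $\Sigma$. Contracting it with the tangent vector $m$ gives $\mathbf Q_\eta=\mathrm d\varphi\wedge m\cdot\mathbf Q_\eta$ there. Hence

$$
K_\eta[\Sigma]=\oint_\Sigma\mathrm d\varphi\wedge\boldsymbol\tau,\qquad\boldsymbol\tau=\boldsymbol\tau(\eta,\{m,0\}).
$$

The integral converges, since $\boldsymbol\tau$ is smooth and $|\mathrm d\varphi|\sim1/\rho$. By the Lemma, the integrand is closed off the axis.

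Remove the tube $\rho<\varepsilon$ from $\mathcal V$ and apply Stokes' theorem. The outward normal of the new boundary is $-\partial_\rho$, so the limit $\varepsilon\to0$ gives

$$
K_\eta[\Sigma]-K_\eta[\Sigma']-2\pi\int_{\mathcal V\cap\mathcal A}\boldsymbol\tau=0 .
$$

On the axis, $m=0$ and $m\cdot A^a=0$, while $\nabla_1m_2=-\nabla_2m_1=1$. Only the first term of (2.5) survives, and $\mathbf Q_m$ pulls back to

$$
-4P^{1212}\,\boldsymbol\epsilon_{\mathcal A}=-\frac{s}{2\pi}\,\boldsymbol\epsilon_{\mathcal A}.
$$

The vector $\xi$ is tangent to the axis because it commutes with $m$. Thus $\boldsymbol\tau$ pulls back to $-(s/2\pi)\,\xi\cdot\boldsymbol\epsilon_{\mathcal A}$, which proves (3.4).

*Proof of (b).* We first show that, for $\eta=\{\zeta_H,-\Phi_H^a\}$,

$$
K_\eta[\Sigma_H]=T_HS_H .\tag{3.6}
$$

In Gaussian null coordinates based on $\Sigma_H=\{v=r=0\}$, we have $\zeta_H=\partial_v$ and

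$$
\mathrm ds^2=2\,\mathrm dv\,\mathrm dr+(-2\kappa_Hr+r^2w)\,\mathrm dv^2+2r\beta_B\,\mathrm dv\,\mathrm dy^B+\gamma_{BC}\,\mathrm dy^B\mathrm dy^C .
$$

All coefficients are smooth and independent of $v$, and $m$ acts only on the $y^B$. Only the restriction of $\varphi$ to $\Sigma_H$ enters (3.6), so we may extend it independently of $v$ and $r$. Pass to the gauge $\tilde A^a=A^a-\Phi_H^a\,\mathrm dv$. Then $\tilde A^a_v=\psi^a_\eta=O(r)$, and $m\cdot A^a$ is unchanged.

Suppose $\kappa_H\neq0$. As in [24, 25], set $V=e^{\kappa_Hv}$ and $U=re^{-\kappa_Hv}$. Then

$$
r=UV,\qquad r\,\mathrm dv=\frac{U\,\mathrm dV}{\kappa_H},\qquad 2\,\mathrm dv\,\mathrm dr-2\kappa_Hr\,\mathrm dv^2=\frac{2\,\mathrm dU\,\mathrm dV}{\kappa_H}.
$$

All fields therefore extend smoothly to $V=0$, where the field equations hold by continuity.

Apply (a) to the part of the horizon between $\Sigma_H$ and $B=\{U=V=0\}$. The axis term vanishes, because $\zeta_H$ is tangent to this hypersurface. On $B$ we have $\zeta_H=0$ and $\psi_\eta^a=0$, and $\nabla\zeta_H$ is $\kappa_H$ times the unit boost. So (2.5) gives $K_\eta[B]=T_H\oint_Bs\,\mathrm dA$. The backward or forward flow of $\zeta_H$ preserves $s\,\mathrm dA$ and carries $\Sigma_H$ to $B$ in the limit. This proves (3.6).

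Suppose instead that $\kappa_H=0$. The maps $(v,r,y)\mapsto(v/\varepsilon,\varepsilon r,y)$ fix $\Sigma_H$ pointwise and preserve $m$. They pull $\zeta_H$ back to $\varepsilon\partial_v$. They pull $(g,\tilde A^a,\phi^I)$ back to fields $\Phi_\varepsilon$ that converge, with all derivatives, as $\varepsilon\to0$. By covariance and linearity in the generator,

$$
K_\eta[\Sigma_H;\Phi]=\varepsilon\,K_{\{\partial_v,0\}}[\Sigma_H;\Phi_\varepsilon]\longrightarrow0 .
$$

The left side does not depend on $\varepsilon$, so it vanishes, and (3.6) holds in this case too.

Finally, each $m_i$ is tangent to $\Sigma_H$, so $\mathrm d\varphi\wedge m_i\cdot\mathbf Q_m=\delta_{i1}\mathbf Q_m$ there. With (2.7), this gives

$$
K_{\{m_i,0\}}=-J_i-\delta_{i1}J_1,\qquad K_{\{0,1^a\}}=Q_a .
$$

Now use the relation among generators

$$
\{\zeta_H,-\Phi_H^a\}=\{\partial_t,0\}+\Omega_H^i\{m_i,0\}-\Phi_H^a\{0,1^a\}.\tag{3.7}
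$$

Linearity of $K$ and (3.6) give $K_t[\Sigma_H]=\mathcal E_H$. Part (a) completes the proof. ∎

Some remarks are in order.

- *The integration is complete.* For one horizon with $T_H\neq0$, Eq. (3.5) gives
$$
S_H=T_H^{-1}\big(K_t[\Sigma]+\mathcal S[\mathcal V]-\Omega_H^iJ_i-\Omega_H^1J_1-\Phi_H^aQ_a\big).\tag{3.8}
$$
This is a primitive of $\hat\delta H_{\eta_H}$ on every family satisfying the assumptions. Together with $J_i$ and $Q_a$, it determines $\hat\delta H_\eta$ for every combination of the generators in (3.7).
- *Without an axis, the charges are local.* This covers circular horizons in three dimensions, toroidal horizons and uniform black strings. For them, (3.8) recovers the first integrals of [16–18] in covariant form and in every theory.
- *The first law and (3.5) have one origin.* Applying $\hat\delta H$ to (3.7) gives the first law. Applying $K$ gives (3.5).
- *The missing Komar potential is explicit.* Off the axis, (2.4) implies $\mathbf L=\mathrm d(\mathrm d\varphi\wedge\mathbf Q_m)$. So the potential required in [10–12] can be written down without solving any equation.

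### 3.2 Mass, inner horizons and extremal horizons

**Mass.** Let $d\geq4$, and let $\omega_n$ be the area of the unit $n$-sphere, with $\omega_0=2$. We will use $\omega_{d-2}=2\pi\omega_{d-4}/(d-3)$. Consider two kinds of asymptotics, with $\partial_t$ and $m_i$ taking their standard forms.

- *Flat.* The part of $\mathcal L$ with at most two derivatives is an Einstein–Maxwell–scalar Lagrangian in the Einstein frame. The Cartesian components of the metric equal those of the Schwarzschild metric, with $-g_{tt}=1-\mu/r^{d-3}$, up to $o(r^{3-d})$. The fields $A^a$ and $\phi^I-\phi^I_\infty$ are $O(r^{3-d})$. Each derivative improves these estimates by $1/r$.
- *Anti-de Sitter.* The theory is purely metric. It has a global AdS solution $\bar g$ with areal radius $r$ and boundary metric $\gamma_{ab}$. The solution has the form $g=\bar g+r^{3-d}\,\mathsf t_{ab}\,\mathrm dx^a\mathrm dx^b+\dots$, with $\mathsf t_{ab}$ traceless. The remainder and its covariant derivatives are $o(r^{1-d})$ in an orthonormal frame.

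Let $M$ be the SPSM charge of $\{\partial_t,0\}$, normalized to vanish on the vacuum. Let $\mathcal V_r$ join the horizons to the large sphere $\Sigma_r$. If $\bar s$ is the constant Wald density of the vacuum, the vacuum axis has

$$
\mathcal S_{\rm vac}(r)=\bar s\,\frac{\omega_{d-4}\,r^{d-3}}{d-3}.
$$

***Theorem 2.*** *The limit $\mathcal C=\lim_{r\to\infty}\big(\mathcal S_{\rm vac}(r)-\mathcal S[\mathcal V_r]\big)$ exists, and*

$$
M+\mathcal P=\sum_H\big(T_HS_H+\Omega_H^iJ_i+\Omega_H^1J_1+\Phi_H^aQ_a\big)+\mathcal C .\tag{3.9}
$$

*For flat asymptotics, $\mathcal P=M/(d-2)$. For AdS asymptotics, $\mathcal P=\oint\sqrt{-\gamma}\,T^\varphi{}_\varphi$, where $T_{ab}$ is the boundary stress tensor defined in (3.12). This also equals $M/(d-2)$ when $\mathsf t_{ab}$ is spherically symmetric.*

*Proof.* By (3.5), it suffices to show that

$$
K_t[\Sigma_r]=M+\mathcal P-\mathcal S_{\rm vac}(r)+o(1).\tag{3.10}
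$$

In the flat case, terms of $\mathcal L$ with more than two derivatives change $P$ by $O(r^{2-d})$ and $W$ by $O(r^{1-d})$. We also have

$$
|m|=O(r),\qquad|\nabla m|=O(1),\qquad|\nabla\partial_t|=O(r^{2-d}),\qquad\oint|\mathrm d\varphi|\,\mathrm dA=O(r^{d-3}).
$$

These terms therefore drop out of $K_t$. So do the gauge field terms and the remainder in the metric. The same power counting in (2.3) gives the Einstein value $M=(d-2)\omega_{d-2}\mu/16\pi G$.

For a metric $-u\,\mathrm dt^2+\mathrm dr^2/u+r^2\mathrm d\Omega^2_{d-2}$, the Einstein part of (2.5) has $Q^{tr}_{\{\partial_t,0\}}=u'/16\pi G$ and $Q_m^{r\varphi}=-u/8\pi Gr$. Hence

$$
K_t=\frac{\omega_{d-2}\,r^{d-2}}{8\pi G}\Big(\frac{u'}2-\frac ur\Big).\tag{3.11}
$$

With $u=1-\mu/r^{d-3}$, this equals $\frac{d-1}{d-2}M-\mathcal S_{\rm vac}$, which is (3.10).

In the AdS case, applying (3.4) to a ball in the vacuum gives $K_t[\Sigma_r;\bar g]=-\mathcal S_{\rm vac}(r)$. In an orthonormal frame, $g-\bar g=O(r^{1-d})$, while the Killing vectors and their derivatives are $O(r)$. So only terms linear in $\mathsf t_{ab}$ survive in the limits of $K_t[g]-K_t[\bar g]$ and of (2.3).

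Because $\bar g$ is maximally symmetric, these terms are contractions with constant coefficients. Derivatives of $\mathsf t_{ab}$ and $\xi^a$ along the boundary are suppressed by $1/r$. The limiting change in $\sqrt{-g}\,Q^{ar}_\xi$ is thus $\sqrt{-\gamma}$ times a Lorentz covariant vector that is algebraic and bilinear in $\mathsf t_{ab}$ and $\xi^a$. In three or more boundary dimensions, the only such vector is $\mathsf t^a{}_b\xi^b$. Hence, for a constant $c$ fixed by the theory and its vacuum,

$$
\sqrt{-g}\,Q_\xi^{ar}-\sqrt{-\bar g}\,\bar Q^{ar}_\xi\longrightarrow-\sqrt{-\gamma}\,T^a{}_b\,\xi^b,\qquad T_{ab}\equiv c\,\mathsf t_{ab}.\tag{3.12}
$$

No scalar is linear in a traceless tensor, so $\sqrt{-g}\,\Theta^r\to0$. Equation (2.3) then gives $M=-\oint\sqrt{-\gamma}\,T^t{}_t$. Inserting (3.12) into (3.3) gives (3.10). The last assertion follows from tracelessness. ∎

The higher curvature couplings enter (3.9) through the charges and through the single density $s$. In four dimensions, $\mathcal C$ is a line integral.

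**Inner horizons.** Let $\mathcal V$ be a slice of constant ingoing time between an inner horizon $(-)$ and an outer horizon $(+)$. By (2.4), they carry the same $J_i$ and $Q_a$. Write $\Delta X=X_--X_+$.

***Corollary 1.*** *In any theory (2.1),*

$$
\Delta\Omega^iJ_i+\Delta\Omega^1J_1+\Delta\Phi^aQ_a=T_+S_+-T_-S_-+\mathcal S[\mathcal V].\tag{3.13}
$$

*Suppose $T_+>0\geq T_-$, $S_+>0$, $S_-\geq0$, and $s\geq0$ on the axis between the horizons. Then the left side is strictly positive. In particular, the black hole must carry angular momentum or electric charge.*

*Proof.* Equations (3.4) and (3.5) give $\mathcal E_+ +\mathcal S[\mathcal V]=\mathcal E_-$, which is (3.13). Under the hypotheses, every term on its right side is non-negative and the first is positive. ∎

In a static solution, the first horizon inside a non-degenerate event horizon has $T_-\leq0$, because $\partial_t$ is spacelike just outside it. A neutral static axisymmetric black hole can therefore have such a horizon only if its Wald density fails to be positive, either on a horizon or on the axis.

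This extends Bronnikov's theorem for spherical Einstein–scalar solutions [26], and the planar arguments based on scaling charges [27]. Ye and Yang recently allowed at most one non-degenerate inner horizon in static Lovelock spacetimes, assuming positive entropy and a curvature condition in the bulk [28]. They permit arbitrary matter and need no axial symmetry. Corollary 1 covers all Lagrangians (2.1), rotation and degenerate inner horizons, and imposes no condition away from the axis and the horizons.

**Extremal horizons.** Consider a near-horizon extremal geometry

$$
\begin{aligned}
\mathrm ds^2&=\Gamma(y)\,(-r^2\mathrm dv^2+2\,\mathrm dv\,\mathrm dr)+\gamma_{BC}(y)\,\theta^B\theta^C,\qquad \theta^B=\mathrm dy^B+k^Br\,\mathrm dv,\\
A^a&=A^a_B(y)\,\theta^B-e^ar\,\mathrm dv,\qquad \phi^I=\phi^I(y),
\end{aligned}\tag{3.14}
$$

where $k^B\partial_B=k^im_i$, and $k^i$, $e^a$ are constants. Let $\Sigma$ be a surface of constant $(v,r)$.

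***Corollary 2.*** *In any theory (2.1), the Wald entropy of a solution (3.14) is*

$$
\frac S{2\pi}=k^iJ_i+k^1J_1+e^aQ_a-\oint_{\Sigma\cap\mathcal A}\Gamma s\,\mathrm dA .\tag{3.15}
$$

*For a spherical horizon in four dimensions, with poles $N$ and $S$,*

$$
S=4\pi kJ+2\pi e^aQ_a-2\pi\big[(\Gamma s)_N+(\Gamma s)_S\big].\tag{3.16}
$$

*Proof.* Replace $r^2$ by $r^2-1$ in the first bracket of (3.14). Both brackets are AdS$_2$ metrics of unit radius with volume form $\mathrm dv\wedge\mathrm dr$. Any two points of them are therefore related by a local isometry that preserves orientation.

Such an isometry changes $r\,\mathrm dv$ by an exact form $\mathrm d\chi$. This change is absorbed by $\varphi^i\to\varphi^i-k^i\chi$ and a gauge transformation. The modified fields thus form a solution. On every surface of constant $(v,r)$, it has the same $S$, $J_i$, $Q_a$ and $\Gamma s$ as the original.

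The new solution has horizons at $r=\pm1$, with

$$
\kappa_\pm=\pm1,\qquad\Omega^i_\pm=\mp k^i,\qquad\Phi^a_\pm=\mp e^a .
$$

The axis term between them is $2\oint_{\Sigma\cap\mathcal A}\Gamma s\,\mathrm dA$. Substitution into (3.13) gives (3.15). ∎

The known general formula is $S/2\pi=k^iJ_i+e^aQ_a-\oint\sqrt{-g}\,\mathcal L$ [29, 30]. Corollary 2 evaluates its last integral in terms of $J_1$ and data on the axis, in every theory and without supersymmetry.

## 4 Some examples

The first four examples check the results against known thermodynamics. The fifth applies them where no exact solution is known.

**Example 1: $z=3$ Lifshitz black hole in $d=3$**

Take $16\pi G\,\mathcal L=f(R)+\mathrm aR_{\mu\nu}R^{\mu\nu}$ and $\mathrm ds^2=-N^2\mathrm dt^2+\mathrm d\rho^2+r^2\mathrm d\varphi^2$. Primes denote $\rho$ derivatives. The nonzero components of $P$ are, without summation,

$$
p_{xy}\equiv P^{xy}{}_{xy}=\frac{f_R+\mathrm a(R^x_x+R^y_y)}{32\pi G}.
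$$

Equation (2.5) gives

$$
\begin{aligned}
Q^{t\rho}_{\{\partial_t,0\}}&=4\Big[\frac{N'}Np_{t\rho}-p_{t\rho}'-\frac{r'}r(p_{t\rho}-p_{t\varphi})\Big],\\
Q^{\rho\varphi}_m&=4\Big[p_{\rho\varphi}'-\frac{r'}rp_{\rho\varphi}+\frac{N'}N(p_{\rho\varphi}-p_{t\varphi})\Big].
\end{aligned}
$$

Therefore

$$
K_t=\frac{Nr}{4G}\Big[\mathrm a\,(R^\varphi_\varphi-R^t_t)'+(f_R+2\mathrm aR^\rho_\rho)\Big(\log\frac Nr\Big)'\Big].\tag{4.1}
$$

The first example of [6] has $f=R+13-\frac34R^2$ and $\mathrm a=2$, in units $l=1$. Its solution is

$$
r=r_H\cosh\rho,\qquad N=r_H^3\cosh^2\!\rho\,\sinh\rho .
$$

With $x=\tanh\rho$, one has $R^t_t=-8-4x^2$, $R^\rho_\rho=-8-2x^2$ and $R^\varphi_\varphi=-2-2x^2$.

*Entropy:* The bracket in (4.1) equals $-4(1-x^2)^2/x$, and $Nr=r_H^4x/(1-x^2)^2$. Hence $K_t=-r_H^4/G$ at every radius. There is no axis and $T_H=r_H^3/2\pi$, so

$$
S_H=-\frac{2\pi r_H}G .
$$

*Mass:* The first law gives $M=K_t/4=-r_H^4/4G$. Both values agree with [6], where the generator is $-\partial_t$ and the signs are accordingly reversed.

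**Example 2: Charged static BTZ black hole**

Here $u=-G\mu+r^2/l^2-\frac{q^2}2\log\frac rl$ and $A=-\frac q2\log\frac rl\,\mathrm dt$, with $Q=q/4G$ [6]. Adding the gauge term to (3.11) gives

$$
K_t=\frac{ru'/2-u}{4G}+A_tQ=\frac\mu4-\frac{q^2}{16G}.
$$

The logarithms cancel at each radius.

*Entropies:* At either horizon $u=0$, so (3.8) gives

$$
S_H=\frac{K_t-\Phi_HQ}{T_H}=\frac{2\pi r_H}{4G},
$$

as in [6].

**Example 3: Boulware–Deser black holes in $d\geq5$**

Take $16\pi G\,\mathcal L=R+\alpha\mathcal G$, where $\mathcal G$ is the Gauss–Bonnet density, and set $\tilde\alpha=(d-3)(d-4)\alpha$. The asymptotically flat solution [31] has $\mu=r_H^{d-3}+\tilde\alpha r_H^{d-5}$ and

$$
u'(r_H)=\frac{(d-3)r_H^2+(d-5)\tilde\alpha}{r_H(r_H^2+2\tilde\alpha)} .
$$

On a totally geodesic surface with intrinsic scalar curvature $\mathcal R$, the density is $s=(1+2\alpha\mathcal R)/4G$ [32].

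*Entropy:* On the horizon this gives

$$
S_H=\frac{\omega_{d-2}}{4G}\Big(r_H^{d-2}+2\alpha(d-2)(d-3)r_H^{d-4}\Big).
$$

*Axis:* On the axis, $r^{d-4}\mathcal R=[r^{d-4}(1-u)]''$. Integrating from $r_H$ to infinity gives

$$
\mathcal C=\frac{\omega_{d-2}}{8\pi G}\Big(r_H^{d-3}+2\tilde\alpha r_H^{d-5}-2\alpha(d-3)r_H^{d-4}u'(r_H)\Big).
$$

*Mass:* Adding the two contributions,

$$
T_HS_H+\mathcal C=\frac{\omega_{d-2}}{16\pi G}\Big(2r_H^{d-3}+4\tilde\alpha r_H^{d-5}+(r_H^{d-2}+2\tilde\alpha r_H^{d-4})u'(r_H)\Big)=\frac{(d-1)\omega_{d-2}\,\mu}{16\pi G}.
$$

This is $\frac{d-1}{d-2}M$, in agreement with (3.9) and with no potential conjugate to $\alpha$.

**Example 4: Kerr–AdS black holes in $d=4$**

Take $16\pi G\,\mathcal L=R-2\Lambda+\alpha R^2+\mathrm aR_{\mu\nu}R^{\mu\nu}$, in units $G=l=1$. On Einstein metrics, $P$ equals its Einstein value times $\mathcal X=1-24\alpha-6\mathrm a$. Let $a$ be the rotation parameter, and set $\Xi=1-a^2$ and $2\mu=(r_H^2+a^2)(1+r_H^2)/r_H$. The known quantities are [33]

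$$
M=\frac{\mathcal X\mu}{\Xi^2},\qquad J=aM,\qquad\Omega_H=\frac{a(1+r_H^2)}{r_H^2+a^2},\qquad
T_HS_H=\mathcal X\,\frac{r_H(1+a^2)+2r_H^3-\mu}{2\Xi}.
$$

*Axis:* On each half of the axis $\sqrt{-g_{\mathcal A}}=1$, so $\mathcal C=\mathcal Xr_H/2$.

*Mass:* The boundary tensor is that of a conformal fluid of pressure $p$ rotating with angular velocity $a$ [34]. Thus $T^\varphi{}_\varphi=p+aT^t{}_\varphi$ and $-T^t{}_t=2p+aT^t{}_\varphi$, which gives $\mathcal P=(M+aJ)/2$. Substitution shows that

$$
M+\mathcal P=\frac{\mathcal X\mu(3+a^2)}{2\Xi^2}=T_HS_H+2\Omega_HJ+\mathcal C .
$$

This confirms (3.9), including the doubled rotation term.

**Example 5: Rotating black holes in scalar Gauss–Bonnet gravity**

In $d=4$, take

$$
16\pi G\,\mathcal L=R-2(\nabla\phi)^2-U(\phi)+\alpha(\phi)\,\mathcal G ,
$$

with arbitrary functions $U$ and $\alpha$. Each half of the axis has a metric $-N^2\mathrm dt^2+\mathrm d\ell^2$, where $\ell$ is the proper distance from the horizon. Its Wald density is $s=(1-4\alpha(\phi)N''/N)/4G$.

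*Mass:* For an asymptotically flat black hole with a non-degenerate spherical horizon, Theorem 2 gives the exact relation

$$
\frac32M=T_HS_H+2\Omega_HJ+\frac1{4G}\sum_{\text{half-axes}}\lim_{r\to\infty}\Big[r-\int_0^{\ell(r)}\big(N-4\alpha(\phi)N''\big)\,\mathrm d\ell\Big].\tag{4.2}
$$

The potential $U$ does not appear, and a line integral replaces the bulk term of [14].

*Extremal entropy:* The axis of (3.14) has $\mathcal R=-2/\Gamma$. Whenever a smooth near-horizon solution exists, Corollary 2 gives

$$
S=4\pi kJ-\frac\pi{2G}\sum_{\text{poles}}\big(\Gamma-4\alpha(\phi)\big).\tag{4.3}
$$

For extremal Kerr, $k=1$ and $\Gamma=2GJ$ at the poles. With constant $\alpha$, Eq. (4.3) then yields the expected value $S=2\pi J+4\pi\alpha/G$.

## 5 Conclusion

We have integrated the charges of the solution phase space method for stationary axisymmetric solutions of all theories (2.1). Compared with the variational formulas of [6–8] and the generalized Komar charges of [10–14], the gains are:

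1. Finite charges come from a single solution, at any derivative order.
2. The symplectic potential and the volume integral of the Lagrangian are not needed.
3. The entropy is a local charge on any symmetric surface when there is no axis. Otherwise it acquires one explicit term, the Wald entropy of the axis.
4. The same identity gives a Smarr formula, a constraint on inner horizons and the extremal entropy.

The results have definite limits. They require an axial symmetry, and we have not treated Chern–Simons terms or magnetic monopole charge. For spherical horizons, the axis integral extends to the horizon, so the entropy is not determined by data on the outer surface alone. Theorem 2 is proved only for the stated fall-offs. For other asymptotics the generator of the mass must still be chosen, and the variation of its charge then follows from the finite charges through the first law.
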